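\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{myproposition}[mytheorem]{Proposition}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}

\title[$L^\infty$-positivity preservation by duality]
{Stochastic completeness and \texorpdfstring{$L^\infty$}{L infinity}-positivity
preservation: a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bisterzo and Marini states that a Riemannian manifold is
stochastically complete exactly when all bounded distributional solutions of
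$(-\Delta+1)u\ge 0$ are non-negative. We prove it in about a page, using the chain
rule, the Hahn--Banach theorem and Weyl's lemma. Kato's inequality is applied to the
test functions rather than to $u$, so that no regularity or approximation theory for
distributional supersolutions is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $(M,g)$ is a smooth Riemannian manifold without boundary, not
necessarily geodesically complete, and $\Delta=\operatorname{div}\nabla$. Functions
are real-valued, $f_\pm=\max\{\pm f,0\}$, and integrals refer to the Riemannian
measure. We consider the operator
\[
    H:=-\Delta+1 .
\]
For $u\in L^1_{\loc}(M)$, the inequality $Hu\ge0$ \emph{in the sense of
distributions} means that
\begin{equation}
\label{eq:distr}
    \int_M u\,H\varphi\ge 0\qquad\text{whenever } 0\le\varphi\in C_c^\infty(M).
\end{equation}
The following terminology comes from G\"uneysu, \cite{G}.

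\begin{defin}
For $1\le p\le+\infty$, the manifold has the \emph{$L^p$-positivity preserving
property} if \eqref{eq:distr} and $u\in L^p(M)$ together force $u\ge0$ a.e.
\end{defin}

Kato established the case $p=2$ on $\R^n$, \cite{K}, and Braverman, Milatovic and
Shubin conjectured that it extends to all geodesically complete manifolds,
\cite{BMS}. The first results on manifolds followed an argument of Davies, recorded
in \cite[Appendix B]{BMS}. It requires cutoff functions with controlled Laplacian,
which were obtained from curvature assumptions; see \cite{G,BS,MV}. The conjecture
was then proved, for all $1<p<+\infty$, by Pigola and Veronelli, \cite{PV}; see also
\cite{PVV,GPSV}.

At the endpoint $p=+\infty$ the relevant notion of completeness is a different one.
We define it as in \cite{BM}. Its equivalence with the conservation of probability
by the minimal heat kernel is classical, \cite[Theorem 6.2]{Gr}, and will not be
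used.

\begin{defin}
\label{def:sc}
The manifold is \emph{stochastically complete} if every bounded function
$0\le v\in C^2(M)$ with $\Delta v\ge v$ vanishes identically.
\end{defin}

This note gives a short proof of the main result of Bisterzo and Marini, \cite{BM}.

\begin{mytheorem}
\label{thm:main}
For every Riemannian manifold $(M,g)$, stochastic completeness and the
$L^\infty$-positivity preserving property are equivalent.
\end{mytheorem}

The difficulty is that Definition~\ref{def:sc} concerns $C^2$ functions, whereas the
function $u$ in \eqref{eq:distr} is only measurable. In \cite{BM} this gap is closed
by regularizing $u$. A Brezis--Kato inequality for distributions shows that $u_-$ is
a subsolution. After a ground state transform, $u_-$ is locally approximated from
above by smooth subsolutions, which are built from averages over level sets of Green
functions with the help of the potential theory of \cite{Sj,BL}. The sub- and
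supersolution method and a compactness argument then give a global smooth majorant.
Later works obtain the local regularity theory in other ways: by an explicit Green
function mollifier in \cite{PVV}, and by local heat semigroups and diffusions in
\cite{GPSV}. Every route to Theorem~\ref{thm:main} known to us passes through a
theory of this kind.

Here $u$ is never regularized. All these steps are replaced by one inequality, which
is obtained from a single choice of $\varphi$ in \eqref{eq:distr}.

\begin{myproposition}
\label{prop:key}
Let $(M,g)$ be a Riemannian manifold and $c\ge0$ a constant. Suppose that
$u\in L^1_{\loc}(M)$ satisfies \eqref{eq:distr} and $u\ge-c$ a.e. Then
\begin{equation}
\label{eq:key}
    c\int_M H\psi\le\int_M (u+c)\,(H\psi)_+
\end{equation}
for every $\psi\in C_c^\infty(M)$, with no restriction on the sign of $\psi$.
\end{myproposition}

Since $\psi$ may change sign, it is now enough to know that the functions $H\psi$
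are dense in $L^1(M)$. By duality, this is a statement about the \emph{equation}
$Hh=0$, whose solutions are automatically smooth.

\begin{remark}
Both ingredients have classical origins. The link between conservation of
probability and the density of $H(C_c^\infty)$ in $L^1$ goes back at least to
Davies, \cite{D}. The computation behind Proposition~\ref{prop:key} is that of
Kato's inequality, \cite{K}, in the form used to show that a diffusion operator is
dissipative in $L^1$ of a sub-invariant measure; see Eberle, \cite{E}. Our
observation is that this computation can be made with the measure of density $u+c$,
and that Theorem~\ref{thm:main} follows at once. For comparison, Bisterzo, Lincastri
and Veronelli, \cite{BLV}, pass from uniqueness for the equation to positivity
preservation in $L^2$ under the extra assumption that non-negative test functions
are dense in the positive cone of the maximal domain. Inequality \eqref{eq:key}
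makes any such assumption unnecessary in $L^\infty$.
\end{remark}

As a by-product we recover, in a one-sided form, the smooth barrier constructed in
\cite{BM}. It plays no role in our proof of Theorem~\ref{thm:main}.

\begin{mycorollary}
\label{cor:barrier}
Let $M$, $u$ and $c$ be as in Proposition~\ref{prop:key}. Then there is
$h\in C^\infty(M)$ with $Hh=0$ and $-c\le h\le u$ a.e. If $M$ is stochastically
complete, then $u\ge0$ a.e.
\end{mycorollary}

Section~\ref{sec:equivalence} deduces Theorem~\ref{thm:main} from
Proposition~\ref{prop:key}. Section~\ref{sec:kato} proves the proposition and ends
with the proof of Corollary~\ref{cor:barrier}.

\section{Positivity preservation in \texorpdfstring{$L^\infty$}{L infinity} and
stochastic completeness}
\label{sec:equivalence}

One implication is immediate and was noticed by G\"uneysu, \cite{G}.

\begin{prop}
\label{prop:easy}
A manifold with the $L^\infty$-positivity preserving property is stochastically
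complete.
\end{prop}

\begin{proof}
Let $0\le v\in C^2(M)$ be bounded with $\Delta v\ge v$. Integration by parts shows
that $u=-v\in L^\infty(M)$ satisfies \eqref{eq:distr}. Hence $-v\ge0$, and
$v\equiv0$.
\end{proof}

\subsection{From stochastic completeness to positivity preservation}

The only result we quote from the theory of PDEs is the smoothness of solutions of
elliptic equations with smooth coefficients, \cite[Corollary 8.3.2]{H}, in the
following case.

\begin{thm}[Weyl's lemma]
\label{thm:weyl}
If $h\in L^1_{\loc}(M)$ and $\int_M h\,H\psi=0$ for all $\psi\in C_c^\infty(M)$,
then $h$ agrees a.e.\ with a smooth solution of $\Delta h=h$.
\end{thm}

\begin{lem}
\label{lem:dense}
If $M$ is stochastically complete, then $\{H\psi:\psi\in C_c^\infty(M)\}$ is dense
in $L^1(M)$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that any
$h\in L^\infty(M)=L^1(M)^*$ annihilating this subspace is zero. By Weyl's lemma we
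may take $h$ smooth, with $\Delta h=h$. Then $h^2$ is smooth, bounded and
non-negative, and
\[
    \Delta (h^2)=2h^2+2|\nabla h|^2\ge h^2 .
\]
Definition~\ref{def:sc} gives $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:easy}, assume that $M$ is stochastically complete.
Let $u\in L^\infty(M)$ satisfy \eqref{eq:distr} and put $c=\|u\|_{L^\infty}$. By
Proposition~\ref{prop:key},
\begin{equation}
\label{eq:f}
    c\int_M f\le\int_M(u+c)\,f_+
\end{equation}
whenever $f=H\psi$ with $\psi\in C_c^\infty(M)$. As $u$ is bounded, both sides are
continuous functions of $f\in L^1(M)$. By Lemma~\ref{lem:dense}, \eqref{eq:f}
therefore holds for all $f\in L^1(M)$. For $f\ge0$ it reads $\int_M uf\ge0$, and so
$u\ge0$ a.e.
\end{proof}

It remains to prove Proposition~\ref{prop:key}.

\section{Kato's inequality for test functions}
\label{sec:kato}

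For $\varepsilon>0$ define $\eta_\varepsilon\in C^\infty(\R)$ by
\[
    \eta_\varepsilon(t)=t\,e^{-\varepsilon/t}\quad\text{if } t>0,
    \qquad
    \eta_\varepsilon(t)=0\quad\text{if } t\le0 .
\]
Then $0\le\eta_\varepsilon(t)\nearrow t_+$ as $\varepsilon\searrow0$. For $t>0$ we
have $\eta_\varepsilon'(t)=(1+\varepsilon/t)e^{-\varepsilon/t}$ and
$\eta_\varepsilon''(t)=\varepsilon^2t^{-3}e^{-\varepsilon/t}$, so that on all of
$\R$
\[
    0\le\eta_\varepsilon'\le1,\qquad \eta_\varepsilon''\ge0,\qquad
    \eta_\varepsilon(t)\le t\,\eta_\varepsilon'(t).
\]
For every $\psi\in C^\infty(M)$, the chain rule now gives the pointwise inequality
\begin{equation}
\label{eq:kato}
\begin{split}
    H\big(\eta_\varepsilon(\psi)\big)
    &=\eta_\varepsilon(\psi)-\eta_\varepsilon'(\psi)\Delta\psi
      -\eta_\varepsilon''(\psi)|\nabla\psi|^2\\
    &\le\eta_\varepsilon'(\psi)\,(\psi-\Delta\psi)\le(H\psi)_+ .
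\end{split}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $\psi\in C_c^\infty(M)$ and $\varphi=\eta_\varepsilon(\psi)$. Since
$\eta_\varepsilon\ge0$ and $\eta_\varepsilon(0)=0$, we have
$0\le\varphi\in C_c^\infty(M)$. Thus
\[
    c\int_M\varphi=c\int_M H\varphi\le\int_M(u+c)\,H\varphi
    \le\int_M(u+c)\,(H\psi)_+ .
\]
The equality holds because $\int_M\Delta\varphi=0$, the first inequality is
\eqref{eq:distr}, and the second follows from \eqref{eq:kato} and $u+c\ge0$. Letting
$\varepsilon\searrow0$ and using $\int_M\Delta\psi=0$, we obtain
\[
    c\int_M H\psi=c\int_M\psi\le c\int_M\psi_+\le\int_M(u+c)\,(H\psi)_+ .
\]
This is \eqref{eq:key}, and the proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{Remarks on the one-sided case}

When $u$ is only bounded from below, the right-hand side of \eqref{eq:f} need not be
continuous on $L^1(M)$. One can then use the Hahn--Banach theorem in its extension
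form.

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
Set $w=u+c\ge0$. On the subspace $\{wH\psi:\psi\in C_c^\infty(M)\}$ of $L^1(M)$
define
\[
    \Lambda(wH\psi)=c\int_M H\psi .
\]
This linear functional is well defined: if $wH\psi=0$ a.e., then \eqref{eq:key}
applied to $\pm\psi$ gives $c\int_M H\psi=0$. Moreover, \eqref{eq:key} says that
$\Lambda(F)\le\int_M F_+$ on this subspace. The bound is sublinear in $F$, so
$\Lambda$ has a linear extension to $L^1(M)$ which obeys it. Applying the bound to
$\pm F$ we get $-\int_M F_-\le\Lambda(F)\le\int_M F_+$. Hence
$\Lambda(F)=\int_M\theta F$ for some measurable $\theta$ with $0\le\theta\le1$.

The function $h=\theta w-c$ satisfies $-c\le h\le u$ a.e., and
\[
    \int_M h\,H\psi=\Lambda(wH\psi)-c\int_M H\psi=0
    \qquad\text{for all }\psi\in C_c^\infty(M).
\]
By Weyl's lemma we may take $h$ smooth, with $Hh=0$.

Finally, $v=\eta_1(-h)$ is smooth, $0\le v\le c$, and $Hv\le0$ by \eqref{eq:kato}.
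If $M$ is stochastically complete, then $v\equiv0$. This means that $h\ge0$, and
therefore $u\ge0$ a.e.
\end{proof}

\end{document}
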